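\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator*{\E}{E}

\title{A short proof of feasible disjunction\\ for random resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papamakarios used the minimax theorem to prove feasible disjunction for random resolution with dynamic error. We give a short self-contained proof with the same size and error bounds, which consists of minimizing one sum of squares. If a quadratic loss in size is allowed, a union bound is enough. The construction behind this second proof also shows that the system is polynomially bounded.
\end{abstract}

\section{Introduction}

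A proof system $P$ has the \emph{feasible disjunction} property when
\begin{quote}
for formulas $F$ and $G$ on disjoint sets of variables, a $P$ refutation of $F\wedge G$ of size $s$ guarantees a $P$ refutation of size $s^{O(1)}$ for one of the two.
\end{quote}
Its algorithmic companion, \emph{feasible interpolation}, asks that
\begin{quote}
a polynomial-time algorithm, handed the refutation of $F\wedge G$, can name one of $F$ and $G$ that is unsatisfiable.
\end{quote}
Resolution has both properties \cite{Kra97,Pud97}, and Pudl\'ak \cite{Pud03} asked whether the first can hold without the second.

Papamakarios \cite{Pap26} recently proposed a candidate. It is the random resolution system of \cite{BKT14,PT19}, with a more permissive notion of error called dynamic error. His main theorem turns a refutation of $F\wedge G$ of size $s$ and error $\varepsilon$ into a refutation of $F$ or of $G$ of size $s$ and error at most $(1+\varepsilon)/2$. The proof attaches a zero-sum game to each formula, bounds the sum of the two values by von Neumann's minimax theorem, and restricts the refutation according to optimal strategies. We know of no other proof.

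In Section~\ref{sec:main} we prove the same theorem from one extremal choice. We restrict the variables of $G$ at random, so as to come as close as possible, in the sense of least squares, to the required success probability for $F$. If this falls short on some assignments, the shortfalls themselves are the weights of a random restriction that works for $G$. No games, game values or duality theorem are used. The restriction step is that of \cite{Pap26}, and the least-squares device is classical: it is the nearest-point argument behind theorems of the alternative \cite{vNM44,CHP17}. The saving comes from applying it directly to the refutation, in place of the minimax theorem and the comparison of values.

In Section~\ref{sec:restart} we remove convexity as well, at the price of size $2s^2$ in place of $s$. The observation is that a failed traversal of one refutation can be restarted in another. A refutation can therefore test the clauses of a formula one after the other, and feasible disjunction becomes a union bound. Testing clauses in turn is the folklore branching program for finding a falsified clause (see \cite{LNNW95} for this search problem), and \cite[Section~4]{Pap26} uses it to show that depth-2 Frege with dynamic error is trivial. What appears to be new is that it already works in resolution.

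\section{Random resolution refutations}

Clauses are sets of literals, CNFs are sets of clauses, $\bot$ is the empty clause, and $V(F)$ is the set of variables of $F$. A \emph{refutation over $V$} is a sequence of clauses in the variables $V$, called \emph{lines}, the last of which is $\bot$. Each line is either marked \emph{initial} or derived from specified earlier lines by one of the rules
\[
\frac{C\vee x\qquad D\vee\neg x}{C\vee D}\quad\text{(resolution)},
\qquad\qquad
\frac{C}{C\vee D}\quad\text{(weakening)}.
\]
As in \cite{Pap26}, a clause may occur on several lines, and $C$ and $D$ may be empty. It is a resolution refutation \emph{of} a CNF if all initial lines belong to that CNF. Its \emph{size} is the number of lines, and ``size $s$'' means size at most $s$.

If an assignment $\alpha$ to $V$ falsifies a derived line, it falsifies exactly one of its premises. So $\alpha$ traces a path of false lines from the last line of a refutation $\Pi$ back to an initial line. This path is the \emph{traversal} of $\Pi$ by $\alpha$, and $\tau_\Pi(\alpha)$ denotes the clause at which it ends.

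\begin{lem}\label{lem:restrict}
Let $X$ and $Y$ be disjoint, let $\Pi$ be a refutation over $X\cup Y$, and let $\beta$ be an assignment to $Y$. There is a refutation $\Pi|_\beta$ over $X$, no larger than $\Pi$, such that $\tau_{\Pi|_\beta}(\alpha)=\tau_\Pi(\alpha,\beta)$ whenever the latter is a clause over $X$.
\end{lem}
\begin{proof}
Delete the lines satisfied by $\beta$ and erase the $Y$-literals from the rest. A surviving line obtained by resolving on a variable of $Y$ keeps exactly one premise, the one in which $\beta$ falsifies the resolved literal, and becomes a weakening of it. Every other surviving derived line keeps its premises and its rule. The traversal of $\Pi$ by $(\alpha,\beta)$ meets only false lines, which all survive, and $\alpha$ follows the same lines in $\Pi|_\beta$.
\end{proof}

\begin{defi}[\cite{BKT14,PT19,Pap26}]
A \emph{random resolution refutation} of $F$ is a random pair $(B,\Pi)$, where $B$ is a CNF over $V(F)$ and $\Pi$ is a resolution refutation of $F\wedge B$. Its \emph{size} is the largest size that $\Pi$ takes. Its \emph{dynamic error} is $\max_\alpha\Pr[\tau_\Pi(\alpha)\in B]$, and its \emph{static error} is $\max_\alpha\Pr[\alpha\text{ falsifies }B]$.
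\end{defi}

Replacing $B$ by the set of initial clauses of $\Pi$ outside $F$ cannot increase the dynamic error, so we always do this and drop $B$ from the notation. A random resolution refutation of $F$ is then just a random refutation $\Pi$ over $V(F)$. We say that it \emph{succeeds} on $\alpha$ if $\tau_\Pi(\alpha)\in F$. Dynamic error at most $\varepsilon$ means that it succeeds on each $\alpha$ with probability at least $1-\varepsilon$.

\section{Feasible disjunction by least squares}\label{sec:main}

Suppose that $V(F)$ and $V(G)$ are disjoint, and that $\Pi$ is a random resolution refutation of $F\wedge G$ of size $s$ and dynamic error $\varepsilon$. Put $\delta=(1-\varepsilon)/2$. With $\alpha$ and $\beta$ ranging over the assignments to $V(F)$ and $V(G)$, the probabilities
\[
f(\alpha,\beta)=\Pr[\tau_\Pi(\alpha,\beta)\in F],
\qquad
g(\alpha,\beta)=\Pr[\tau_\Pi(\alpha,\beta)\in G]
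\]
satisfy $f+g\ge 2\delta$. For a distribution $\mu$ on the assignments $\beta$, write $f(\alpha,\mu)=\E_{\beta\sim\mu}f(\alpha,\beta)$, and call
\[
d_\mu(\alpha)=\max\{0,\ \delta-f(\alpha,\mu)\}
\]
the \emph{shortfall} at $\alpha$. Choose $\mu$ to minimize $\sum_\alpha d_\mu(\alpha)^2$, a continuous function on a compact simplex.

If all shortfalls are zero, draw $\beta\sim\mu$ independently of $\Pi$. By Lemma~\ref{lem:restrict}, $\Pi|_\beta$ is a random resolution refutation of $F$ of size $s$ that succeeds on each $\alpha$ with probability at least $f(\alpha,\mu)\ge\delta$.

Otherwise, let $\nu$ be the distribution that picks $\alpha$ with probability proportional to $d_\mu(\alpha)$. Fix any $\beta$, and replace $\mu$ by $(1-t)\mu+t\mathbf 1_\beta$, where $\mathbf 1_\beta$ is the point mass at $\beta$ and $0\le t\le 1$. The sum of squares cannot decrease, so its right derivative at $t=0$ is nonnegative. Since $\max\{0,u\}^2$ has derivative $2\max\{0,u\}$, this says
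\[
\sum_\alpha d_\mu(\alpha)\bigl(f(\alpha,\mu)-f(\alpha,\beta)\bigr)\ge 0 .
\]
Every $\alpha$ in the support of $\nu$ has $f(\alpha,\mu)<\delta$, so
\[
\E_{\alpha\sim\nu}f(\alpha,\beta)\le\E_{\alpha\sim\nu}f(\alpha,\mu)<\delta,
\qquad\text{and hence}\qquad
\E_{\alpha\sim\nu}g(\alpha,\beta)>\delta .
\]
Draw $\alpha\sim\nu$ independently of $\Pi$. By Lemma~\ref{lem:restrict}, $\Pi|_\alpha$ is a random resolution refutation of $G$ of size $s$ that succeeds on each $\beta$ with probability more than $\delta$.

As $1-\delta=(1+\varepsilon)/2$, this completes the proof of \cite[Theorem~3.2]{Pap26}:

\begin{thm}\label{thm:main}
Let $F$ and $G$ be CNFs on disjoint sets of variables whose conjunction has a random resolution refutation of size $s$ and dynamic error $\varepsilon$. Then at least one of them has a random resolution refutation of size $s$ and dynamic error at most $(1+\varepsilon)/2$.
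\end{thm}

The proof only deletes lines and literals, so the theorem also holds if size counts symbols.

\section{Feasible disjunction by restarts}\label{sec:restart}

Nothing in this section is needed for Theorem~\ref{thm:main}. It rests on a second operation on refutations.

\begin{lem}\label{lem:restart}
Given a CNF $F$ and refutations $\Pi,\Pi'$ over $V(F)$ of sizes $s,s'$, there is a refutation over $V(F)$ of size $s+s'$ that succeeds on every assignment on which $\Pi$ or $\Pi'$ succeeds.
\end{lem}
\begin{proof}
Write down $\Pi'$ and then $\Pi$. Turn each initial line of $\Pi$ that is not in $F$ into a weakening of the last line $\bot$ of $\Pi'$. A traversal now runs through $\Pi$ and, unless it succeeds there, continues as the traversal of $\Pi'$.
\end{proof}

Joining $k$ independent copies of a random refutation thus raises its dynamic error to at most the $k$th power, and multiplies its size by only $k$. This improves the size bound $s^{O(1+\log(1/\varepsilon))}$ of \cite[Corollary~3.3]{Pap26} to one that is linear in $s$.

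\begin{cor}\label{cor:linear}
In the setting of Theorem~\ref{thm:main}, with $0<\varepsilon<1$, one of $F$ and $G$ has a random resolution refutation of dynamic error at most $\varepsilon$ and size $ks$, where $k=\lceil 2+2\ln(1/\varepsilon)\rceil$.
\end{cor}
\begin{proof}
Join $k$ independent copies of the refutation from Theorem~\ref{thm:main}. Since $\varepsilon\ln(1/\varepsilon)\le 1-\varepsilon$, we have $k\delta\ge(1-\varepsilon)(1+\ln(1/\varepsilon))\ge\ln(1/\varepsilon)$. So the error is at most $(1-\delta)^k\le e^{-k\delta}\le\varepsilon$.
\end{proof}

Restarts also let us test any list of clauses.

\begin{lem}\label{lem:scan}
For every nonempty $H\subseteq F$ there is a refutation over $V(F)$ of size $\sum_{C\in H}(2|C|+1)$ that succeeds on every assignment falsifying a clause of $H$.
\end{lem}
\begin{proof}
For $C=l_1\vee\dots\vee l_w$, take $C,\neg l_1,\dots,\neg l_w$ as initial lines and derive $\bot$ by $w$ resolutions. An assignment that falsifies $C$ satisfies every $\neg l_j$, so its traversal ends at $C$. Join these refutations, for all $C\in H$, by Lemma~\ref{lem:restart}.
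\end{proof}

Here is the second proof of feasible disjunction. Let $F,G,\Pi,s,\varepsilon$ be as in Section~\ref{sec:main}, and discard the lines of $\Pi$ from which the last line is not derived. Let $F_\Pi$ and $G_\Pi$ be the sets of clauses of $F$ and of $G$ that are initial in $\Pi$. A successful traversal ends at a false clause of one of them. So for all $\alpha$ and $\beta$,
\[
\Pr[\alpha\text{ falsifies }F_\Pi]+\Pr[\beta\text{ falsifies }G_\Pi]\ge 1-\varepsilon .
\]
The first term depends only on $\alpha$ and the second only on $\beta$. Minimizing each separately shows that one of them, say the first, is always at least $(1-\varepsilon)/2$. Now apply Lemma~\ref{lem:scan} to the random set $F_\Pi$, using the single line $\bot$ when it is empty. This set has at most $s$ clauses. Each has fewer than $s$ literals, because an inference removes at most one literal on the way to $\bot$. Thus $F$ has a random resolution refutation of size $2s^2$ and dynamic error at most $(1+\varepsilon)/2$.

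Taking $H=F$ in Lemma~\ref{lem:scan} gives more.

\begin{prop}\label{prop:bounded}
Every unsatisfiable CNF with $m$ clauses and $\ell$ literal occurrences has a random resolution refutation of size $2\ell+m$ and dynamic error $0$. It uses no randomness and can be written down in polynomial time.
\end{prop}

In particular, let $m$ and $\ell$ be these counts for $F\wedge G$, and suppose $s\ge2\ell+m$ and $\varepsilon<1$. Then Theorem~\ref{thm:main} is immediate, even with error $0$, since one of $F$ and $G$ is unsatisfiable. The argument of Section~\ref{sec:main} is needed only to keep the exact size $s$ below this linear threshold.

\section{Concluding remarks}

Proposition~\ref{prop:bounded} settles the two problems posed at the end of \cite{Pap26}. There are no superpolynomial lower bounds for random resolution with dynamic error. Nor is it polynomially equivalent to random resolution with static error, in which the pigeonhole principle requires exponential size \cite{PT19}.

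It also shows that the system has feasible interpolation if and only if $\mathsf P=\mathsf{NP}$. One direction is clear. For the other we use Selman's self-reduction \cite{Sel79}. Given a CNF $H$ with a variable $x$, let $F$ and $G$ be copies of $H|_{x=0}$ and $H|_{x=1}$ on disjoint variables. Run the interpolating algorithm, with a polynomial clock, on the refutation that Lemma~\ref{lem:scan} builds from all clauses of $F\wedge G$. Discard the formula it names, or either one if it names none. If $F$ or $G$ is unsatisfiable, the input has error $0$ and the discarded formula is unsatisfiable. So in every case the remaining formula is satisfiable exactly when $H$ is, and repeating the step decides satisfiability.

Assuming $\mathsf P\ne\mathsf{NP}$, dynamic error therefore does separate feasible disjunction from feasible interpolation, as \cite{Pap26} hoped, but it does so because all unsatisfiable formulas have short refutations. Our arguments decide neither property for static error, and they leave Pudl\'ak's question open for systems whose proofs can be checked in polynomial time.

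\end{document}
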